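\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Almost all racks are 2-reductive: a short proof]{A short proof that almost all finite racks and quandles are 2-reductive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Saki and Faghihi proved that, up to isomorphism, only an exponentially small proportion of the racks or quandles of order \(n\) have an orbit with more than two points. Their argument depends on enumeration theorems of Ashford and Riordan, of Ashford, and of Pyber. We give a short elementary proof that needs none of these. It numbers the orbits and fills in the operation table outward from the diagonal. The resulting bound is \((3/4)^{n/2+o(n)}\), and this exponential rate is optimal.
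\end{abstract}
\maketitle

\section{Introduction}

A rack is a set \(R\) with a binary operation \(*\) such that the translations \(L_x\colon y\mapsto x*y\) are permutations of \(R\) and the identity
\begin{equation}\label{eq:rack}
x*(y*z)=(x*y)*(x*z)
\end{equation}
holds. A quandle is a rack in which every \(L_x\) fixes \(x\). The translations generate the inner automorphism group \(\Inn(R)\), whose orbits we call the orbits of \(R\). Since \eqref{eq:rack} says that translations are automorphisms,
\begin{equation}\label{eq:conj}
L_{g(x)}=gL_xg^{-1}\qquad(g\in\Inn(R),\ x\in R).
\end{equation}
One calls \(R\) \(2\)-reductive when \(L_{x*y}=L_y\) for all \(x\) and \(y\), that is, when its translations commute.

Problem~6.2 of Vojt\v{e}chovsk\'y and Yang \cite{VY} asks for the limiting proportion of \(2\)-reductive isomorphism classes among racks, and among quandles, of order \(n\). In both cases there are \(2^{(1/4+o(1))n^2}\) classes, the lower bound being due to Blackburn \cite{Blackburn} and the upper bound to Ashford and Riordan \cite{AR}. Saki and Faghihi solved the problem by showing that, for some \(c>0\) and all large \(n\), a proportion at most \(2^{-cn}\) of the classes have an orbit with more than two points \cite[Theorem~1.1]{SF}. They distinguish two ranges. When few points lie outside two-element orbits, they compare two families of racks, using the bound of \cite{AR} and Pyber's bound on the number of permutation groups \cite{Pyber}. The other range is covered by a stability theorem of Ashford \cite[Proposition~7.4.4]{Ashford}.

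We prove their theorem by one direct count that is valid for all orbit sizes. The only enumeration result we quote is Burnside's lemma. Throughout, logarithms have base \(2\), implied constants are absolute, and \(n\ge2\).

\begin{theorem}\label{thm:main}
Among the isomorphism classes of racks of order \(n\), and likewise among those of quandles of order \(n\), the proportion having an orbit of size at least three is at most
\[
(3/4)^{n/2}\,2^{O(\log^2n)}.
\]
In particular, it is at most \(2^{-n/5}\) for all sufficiently large \(n\).
\end{theorem}

\begin{corollary}[Saki and Faghihi]
Almost all isomorphism classes of racks, and of quandles, are \(2\)-reductive and have an elementary abelian \(2\)-group as inner automorphism group.
\end{corollary}

\begin{proof}
Permutations that preserve every part of a partition into pairs and singletons commute and square to the identity.
\end{proof}

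The general plan of our count comes from Ashford and Riordan \cite{AR}. One records a little information, which includes the translations that merge orbits of a suitable subgroup, and then recovers each other translation from one value on each orbit of that subgroup. They obtain their subgroups by random sampling and a greedy selection of translations. The new step is to number the orbits \(O_1,\ldots,O_t\) and to recover the action of \(O_i\) on \(O_j\) from the orbits numbered between \(i\) and \(j\). If \(k\) points lie in orbits of size at least three, the record then takes only \(O(k\log^2n)\) bits, while these points cause a loss of order \(kn\) bits. So there is no need to separate small \(k\) from large \(k\). Other borrowed ideas are credited, and proved, where they occur.

\section{Racks with prescribed orbits}

The first lemma is known from computational group theory, where the idea goes back to Babai, Luks and Seress \cite{BLS}.

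\begin{lemma}\label{lem:generators}
Every permutation group \(G\) on \(n\) points has a subgroup that is generated by \(\lceil3\log n\rceil\) elements and has the same orbits as \(G\).
\end{lemma}

\begin{proof}
Suppose that \(K\le G\) has \(e\) more orbits than \(G\). At most one \(K\)-orbit in each \(G\)-orbit fills more than half of it, so at least \(e\) of the \(K\)-orbits fill at most half of their \(G\)-orbit. If \(C\) is one of these, a uniformly random \(g\in G\) sends a given point of \(C\) outside \(C\) with probability at least \(1/2\). Hence some \(g\) fails to preserve at least \(e/2\) of the \(K\)-orbits. In \(\langle K,g\rangle\) each of them is merged with another \(K\)-orbit, so the number of orbits falls by at least \(e/4\). Start from the trivial group and repeat. After \(\lceil3\log n\rceil\) steps the excess is at most \((3/4)^{3\log n}n<1\).
\end{proof}

Let \(O_1,\ldots,O_t\) be the orbits of a rack. By \emph{block} \((i,j)\) we mean the restriction of \(*\) to \(O_i\times O_j\). Its values lie in \(O_j\).

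\begin{lemma}\label{lem:table}
Fix a partition \(O_1,\ldots,O_t\) of an \(n\)-element set. Let \(B\) be the union of the parts with at least three points, let \(k=|B|\), and prescribe all blocks \((i,j)\) with \(|O_j|\le2\). At most
\[
3^{kt/3}\,2^{O(k\log^2n)}
\]
racks have these orbits and these blocks.
\end{lemma}

\begin{proof}
Fix a point \(x_i\) in each \(O_i\). Given such a rack, with inner automorphism group \(G\), we make two short records, and then count the racks that share them.

\emph{First record.} Take \(K\le G\) as in Lemma~\ref{lem:generators}, and record the restrictions of its generators to \(B\). There are at most \(n^{k\lceil3\log n\rceil}\) possibilities. With this record, for each \(O_j\subseteq B\),
\begin{equation}\label{eq:row}
\text{block \((i,j)\) is determined by the permutation }\pi_{ij}=L_{x_i}|_{O_j}.
\end{equation}
This is trivial if \(|O_i|=1\). If \(O_i\subseteq B\), it follows from \eqref{eq:conj}, because the known group \(K|_B\) is transitive on \(O_i\). If \(O_i=\{x_i,x'\}\), then by \eqref{eq:conj} the conjugates of \(\pi_{ij}\) under the known group \(K|_{O_j}\) form the set \(\{\pi_{ij},L_{x'}|_{O_j}\}\), and this identifies \(L_{x'}|_{O_j}\). (The last observation is adapted from the proof of \cite[Lemma~2.1]{SF}.)

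\emph{Second record.} Let \(O_j\subseteq B\). For \(0\le i\le t+1\), let \(Y_{ij}\) be the union of the \(O_h\) with \(h\) strictly between \(i\) and \(j\), and put
\[
N_{ij}=\langle L_y:y\in Y_{ij}\rangle.
\]
By \eqref{eq:conj} this group is normal in \(G\), so its orbits on \(O_j\) have a common size. Call block \((i,j)\) \emph{exceptional} if \(i=j\) or if \(\pi_{ij}\) fails to preserve one of these orbits.

As \(i\) moves away from \(j\) in either direction, the groups \(N_{ij}\) increase, and the group following \(N_{ij}\) contains \(L_{x_i}\). The common orbit size therefore at least doubles whenever we pass an exceptional block. Thus at most \(1+2\log n\) blocks \((i,j)\) are exceptional for a given \(j\). For each of them, record \(i\) and \(\pi_{ij}\). One such entry has at most \(n\cdot n^{|O_j|}\le n^{2|O_j|}\) possible values. Taking all \(O_j\subseteq B\) together, there are \(2^{O(k\log^2n)}\) possibilities for the second record.

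\emph{Filling in the table.} Fix both records, and choose the blocks in order of increasing \(|i-j|\). The blocks with \(|O_j|\le2\) are prescribed, and the exceptional ones are known by \eqref{eq:row}. Let \((i,j)\) be any other block. For \(h\) strictly between \(i\) and \(j\), the blocks \((i,h)\) and \((h,j)\) have already been chosen. So for every \(y\in Y_{ij}\) we know the permutation \(L_y|_{O_j}\), the point \(x_i*y\in Y_{ij}\), and the permutation \(L_{x_i*y}|_{O_j}\). In particular, we know the orbits of \(N_{ij}\) on \(O_j\). By \eqref{eq:rack},
\[
\pi_{ij}(L_y(z))=L_{x_i*y}(\pi_{ij}(z))\qquad(y\in Y_{ij},\ z\in O_j).
\]
Hence on each such orbit \(C\), the permutation \(\pi_{ij}\) is determined by its value at one point. That value lies in \(C\), as the block is not exceptional. Since \(d\le3^{d/3}\) for every positive integer \(d\), there are at most \(\prod_C|C|\le3^{|O_j|/3}\) choices for \(\pi_{ij}\), and so for the block, by \eqref{eq:row}. The product of these bounds over all \(i\) and all \(O_j\subseteq B\) is \(3^{kt/3}\).
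\end{proof}

\section{Bounds for isomorphism classes}

Put \(\theta=0\) when counting racks and \(\theta=1\) when counting quandles. Let \(T(n)\) be the number of isomorphism classes of order \(n\). Let \(E(m,k)\) count those with exactly \(m\) two-element orbits and exactly \(k\) points in larger orbits.

If \(|O_j|=2\), then \(\Sym(O_j)\) is abelian, so \eqref{eq:conj} shows that all \(L_x\) with \(x\in O_i\) agree on \(O_j\). Block \((i,j)\) is then given by one bit \(a_{ij}\), equal to \(1\) when they swap the two points. In a quandle \(a_{jj}=0\). As in \cite[Section~3]{SF}, we count these bits up to renumbering by the classical argument for unlabelled digraphs.

\begin{lemma}\label{lem:upper}
With \(\tau=n-m-2k/3\), we have
\[
E(m,k)\le\frac{2^{m(\tau-\theta)}\,3^{k\tau/3}}{m!}\,2^{O((k+1)\log^2n)}.
\]
\end{lemma}

\begin{proof}
There are at most \(2^k\) choices for the sizes of the larger orbits. For each choice, fix a partition \(O_1,\ldots,O_t\) with the required sizes and with the \(m\) pairs first. Then \(t\le m+(n-2m-k)+k/3=\tau\).

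Renumbering the pairs gives an action of \(\Sym(m)\) on the \(2^{m(m-\theta)}\) possible matrices \((a_{ij})_{i,j\le m}\). At most \(m^r\) permutations move exactly \(r\) indices. Each of them moves at least \(r(m-1)\) off-diagonal positions, in cycles of length at least two, and so fixes a fraction at most \(2^{-r(m-1)/2}\) of the matrices. By Burnside's lemma, the number of inequivalent matrices is at most
\[
\frac{2^{m(m-\theta)}}{m!}\sum_{r=0}^m\bigl(m2^{-(m-1)/2}\bigr)^r
=O\biggl(\frac{2^{m(m-\theta)}}{m!}\biggr).
\]
Up to isomorphism, we need only one matrix from each equivalence class. The bits \(a_{ij}\) with \(j\le m<i\) can be chosen in \(2^{m(t-m)}\) ways, and blocks with \(|O_j|=1\) involve no choice. Lemma~\ref{lem:table} bounds the number of ways to complete the table.
\end{proof}

Put \(M=\lfloor n/2\rfloor\) and \(\Lambda=2^{n^2/4-\theta M}/M!\). The lower bound uses Blackburn's construction \cite{Blackburn}.

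\begin{lemma}\label{lem:lower}
For all sufficiently large \(n\), we have \(T(n)\ge\Lambda/4\).
\end{lemma}

\begin{proof}
Split \(n\) points into pairs \(O_1,\ldots,O_M\) and, if \(n\) is odd, a singleton \(O_{M+1}\). Take a binary \((n-M)\times M\) matrix \((a_{ij})\), with all \(a_{jj}=0\) if \(\theta=1\). For \(x\in O_i\), let \(L_x\) swap exactly those pairs \(O_j\) with \(a_{ij}=1\). These permutations commute and \(L_{x*y}=L_y\), so they define a rack, which is a quandle if \(\theta=1\).

A fraction at most \(M2^{1-M}\le1/2\) of the \(2^{M(n-M-\theta)}\) matrices have a zero column. For the others, the sets \(O_i\) are the orbits. An isomorphism between two of these racks therefore renumbers the pairs, and this renumbering turns one matrix into the other. So each class arises from at most \(M!\) of these matrices. Finally, \(M(n-M)\ge n^2/4-1\).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

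Let \(2m+k\le n\), and let \(\tau\) be as in Lemma~\ref{lem:upper}. Put \(\gamma=\frac13\log\frac43\) and \(v=\tau-n/2\). Then
\[
\log\bigl(2^{m\tau}3^{k\tau/3}\bigr)=\tau(n-\tau-\gamma k)=\frac{n^2}{4}-v^2-\gamma k\tau
\]
and
\[
2^{\theta(M-m)}\frac{M!}{m!}\le n^{M-m}\le n^{v+2k/3}.
\]
Lemma~\ref{lem:upper} now gives
\[
\frac{E(m,k)}{\Lambda}\le2^{-\gamma k\tau+v\log n-v^2+O((k+1)\log^2n)}.
\]
Here \(v\log n-v^2\le\frac14\log^2n\). Also \(\tau\ge(3n-k)/6\), because \(m\le(n-k)/2\). Hence, for an absolute constant \(A\),
\begin{equation}\label{eq:final}
\frac{E(m,k)}{\Lambda}\le2^{-\gamma k(3n-k)/6+A(k+1)\log^2n}.
\end{equation}
On \(0\le k\le n\), the derivative of the exponent with respect to \(k\) is at most \(-\gamma n/6+A\log^2n\), which is negative for large \(n\). For \(k\ge3\), the exponent is therefore at most its value at \(k=3\), which is \(-\frac n2\log\frac43+O(\log^2n)\). Summing over the at most \(n^2\) pairs \((m,k)\) with \(k\ge3\) and using Lemma~\ref{lem:lower}, we obtain
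\[
\frac1{T(n)}\sum_{k\ge3}\sum_mE(m,k)\le(3/4)^{n/2}\,2^{O(\log^2n)}.
\]
Since \(\frac12\log\frac43=0.2075\ldots>\frac15\), the theorem follows.\qed

\begin{remark}
The exponential rate cannot be improved. Summing \eqref{eq:final} over all \((m,k)\), including \(k=0\), gives \(T(n)\le\Lambda\,2^{O(\log^2n)}\). Now repeat the construction of Lemma~\ref{lem:lower} with \(m=\lfloor(n-3)/2\rfloor\) pairs, one triple and at most one singleton, so that there are \(t=n-m-2\) parts. Let the triple act trivially on itself, and let each other part act on it by an arbitrary power of a fixed \(3\)-cycle. This gives \(2^{m(t-\theta)}3^{t-1}\) racks, which are quandles if \(\theta=1\). For large \(n\), the parts are the orbits in at least half of them. Among these, each class occurs at most \(2\cdot m!\) times, since an isomorphism renumbers the pairs and either preserves or inverts the \(3\)-cycle. As \(mt=n^2/4-n+O(1)\), \(t=n/2+O(1)\) and \(m\le M\), the number of classes obtained is at least a positive constant times \((3/4)^{n/2}\Lambda\). The proportion in Theorem~\ref{thm:main} is therefore at least \((3/4)^{n/2}\,2^{-O(\log^2n)}\).
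\end{remark}

\section*{Use of generative AI}
This note, including its proofs, was written by Claude, an AI system made by Anthropic.

\begin{thebibliography}{9}
\bibitem{Ashford}
M. Ashford, \emph{Graphs of algebraic objects}, DPhil thesis, University of Oxford, 2016.

\bibitem{AR}
M. Ashford and O. Riordan, \emph{Counting racks of order \(n\)}, Electron. J. Combin. \textbf{24} (2017), no.~2, Paper 2.32.

\bibitem{BLS}
L. Babai, E. M. Luks and \'A. Seress, \emph{Fast management of permutation groups I}, SIAM J. Comput. \textbf{26} (1997), no.~5, 1310--1342.

\bibitem{Blackburn}
S. R. Blackburn, \emph{Enumerating finite racks, quandles and kei}, Electron. J. Combin. \textbf{20} (2013), no.~3, Paper 43.

\bibitem{Pyber}
L. Pyber, \emph{Enumerating finite groups of given order}, Ann. of Math. (2) \textbf{137} (1993), no.~1, 203--220.

\bibitem{SF}
A. Saki and U. Faghihi, \emph{Almost all finite racks and quandles are 2-reductive}, preprint, 2026,
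\href{https://arxiv.org/abs/2611.38186}{arXiv:2611.38186}.

\bibitem{VY}
P. Vojt\v{e}chovsk\'y and S. Y. Yang, \emph{Enumeration of racks and quandles up to isomorphism}, Math. Comp. \textbf{88} (2019), no.~319, 2523--2540.
\end{thebibliography}
\end{document}
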